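\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newenvironment{result}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Standard operators from one commutator]
{Standard operators on manifolds with almost Hermitian symmetric
structures, from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \v Cap, Slov\'ak and Sou\v cek on
curved analogues of the standard operators for almost Hermitian symmetric
structures. The invariance of the operators, their conformal weights, and
the universal formulae for all correction and obstruction terms are read off
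from a single identity on the Cartan bundle. This identity comes from the
centrality of the Casimir element. The proof uses only textbook facts on
highest weights, and it needs neither jet modules nor a case by case analysis.
\end{abstract}
\maketitle

\section{Introduction}

Conformal, projective and almost quaternionic geometries are examples of
almost Hermitian symmetric (AHS) structures. Their flat models carry a
distinguished family of invariant differential operators, the standard ones.
After work of Fegan \cite{F}, Gover \cite{Go} and Baston \cite{B}, it was
proved by \v Cap, Slov\'ak and Sou\v cek that each standard operator
belonging to a long root has a curved analogue, whose expression through
covariant derivatives and the rho-tensor depends only on the order
\cite[Theorems 6.5, 7.4 and 7.9]{CSS3}. Our aim is a simple proof of this
result, including the values of all coefficients.

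The operators are projections of iterated invariant differentials. In
\cite{CSS3} the projections come from Klimyk's formula, an inspection of all
$|1|$-graded algebras, and Kumar's proof \cite{Ku} of the PRV conjecture.
Invariance is tested on semi-holonomic jet modules, and the formulae are
extracted from the expansion algorithm of \cite{CSS1}. The simplest treatment
known to us is that of Calderbank, Diemer and Sou\v cek \cite{CDS}, who
replaced this algorithm by the recursion (9) below and extended the result to
all parabolic geometries. They split the semi-holonomic jet bundles to obtain
Ricci-corrected derivatives, analyse the action of the nilradical on the jet
modules, and then evaluate its projections by Casimir operators.

Here we project after each differentiation, so that jet modules never arise.
The irreducible modules met on the way form one module for the parabolic
subalgebra. On it, the vertical derivatives of the projected differentials
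$F_n$ are given by a telescoping sum of Casimir eigenvalues, and we get
\[
L_ZF_n=b_n\,ZF_{n-1}
\]
with $b_n$ quadratic in $n$. For $n=k$ this identity decides invariance.
Integrated along the fibres, it gives the obstruction terms. Restricted to the
section which defines a linear connection, it gives the correction terms. The
only other ingredient is a short lemma on weights. It replaces Klimyk's
formula, the list of cases and the PRV conjecture, and it also proves the
uniqueness of the flat operators, which is quoted in \cite{CSS3}.

Several ideas are borrowed. Casimir operators entered the subject in \cite{F}.
The displayed identity is a projected counterpart of the rule in \cite{CDS}
for the variation of Ricci-corrected derivatives. The use of the Casimir
element of the whole Lie algebra was suggested by the curved Casimir operators
of \cite{CS,CGS}, although these operators are not needed. The lemma combines
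the classical argument for the multiplicity formula of \cite{PRV} with a
comparison of lengths, as used for uniqueness in \cite[3.5]{CSS3}. No result
of these papers is assumed.

Section 2 fixes the notation. The lemma is proved in section 3 and the
identity in section 4. Section 5 contains the existence results (Theorems 5.1
and 5.2), and section 6 the formulae (Theorems 6.2 and 6.4).

\section{Cartan connections and weights}

\subsection*{2.1. AHS structures}
Let $G$ be a real simple Lie group with graded Lie algebra
$\g=\g_{-1}\oplus\g_0\oplus\g_1$ and grading element $E$. Let
$P=G_0\ltimes\exp\g_1$ be the subgroup with Lie algebra $\p=\g_0\oplus\g_1$.
We scale the Killing form so that $(E,E)=1$, and we fix dual bases $\xi_a$ of
$\g_{-1}$ and $\eta_a$ of $\g_1$.

An AHS structure on $M$ provides a principal $P$-bundle $\G\to M$ with a
Cartan connection $\omega$. No condition on its curvature will be used. Write
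$L_X$ for the derivative along the vector field $\omega^{-1}(X)$. For $Y\in\p$
the field $\omega^{-1}(Y)$ is fundamental, so the equivariance of $\omega$
gives
\[
[L_Y,L_X]=L_{[Y,X]},\qquad Y\in\p,\ X\in\g. \tag{1}
\]
The invariant differential of a vector valued function $f$ on $\G$ is
$\nabla^\omega f=\sum_a\eta_a\otimes L_{\xi_a}f$. It preserves
$G_0$-equivariance. A $G_0$-module, with $\exp\g_1$ acting trivially, defines
a vector bundle on $M$. Its sections are the $G_0$-equivariant functions $t$
on $\G$ such that $L_Zt=0$ for all $Z\in\g_1$.

\subsection*{2.2. Distinguished connections}
Let $\sigma$ be a $G_0$-equivariant section of $p:\G\to\G_0=\G/\exp\g_1$, and
define $\tau:\G\to\g_1$ by $u=\sigma(p(u))\exp\tau(u)$. Then
$\gamma=\sigma^*\omega_0$ is a principal connection. For $X\in\g_{-1}$, the
covariant derivative $\nabla^\gamma_X$ is the derivative along the horizontal
field $X^h$ with $\sigma^*\omega_{-1}(X^h)=X$. The deformation tensor, or
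rho-tensor, is $\Gamma(X)=-\sigma^*\omega_1(X^h)$, with the sign used in the
expansions of \cite[2.5, 7.4]{CSS3}. Thus
$\omega(T\sigma\cdot X^h)=X-\Gamma(X)$, and the chain rule reads
\[
(L_Xf)\circ\sigma
=\nabla^\gamma_X(f\circ\sigma)+(L_{\Gamma(X)}f)\circ\sigma. \tag{2}
\]

\subsection*{2.3. Weights}
All modules are complex and finite dimensional, and Lie algebras are
complexified whenever we speak of roots or tensor products. Choose a Cartan
subalgebra $\h\ni E$ and simple roots $\alpha_i$ for $\g_0$. Let $y_i$ be root
vectors for $-\alpha_i$, and let $\n_-$ be the algebra they generate. A weight
$\nu\in\h^*$ is \emph{dominant} if all $\nu_i=2(\nu,\alpha_i)/|\alpha_i|^2$
are non-negative integers. Then $\V_\nu$ denotes the irreducible $\g_0$-module
with highest weight $\nu$, and $\nu(E)$ is its conformal weight. Let $\rho$ be
half the sum of the positive roots of $\g_0$, let $\rho_1$ be half the sum of
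the roots of $\g_1$, and put $\delta=\rho-\rho_1$. We write
$|\nu|^2=(\nu,\nu)$ also for complex weights.

Besides complete reducibility, we use two facts from
\cite[\S\S 21.4, 22]{H}. As an $\n_-$-module, $\V_\nu$ is generated by a
highest weight vector $v$ with the defining relations $y_i^{\nu_i+1}v=0$. The
Casimir element of $\g_0$ acts on $\V_\nu$ by $(\nu,\nu+2\rho)$.

A root $\Theta$ of $\g_1$ is called \emph{long} if no root of $\g_1$ is
longer. The extremal weights of $\g_1$ considered in \cite{CSS3}, that is, the
Weyl conjugates of its highest weight, are long.

\section{The projections}

\begin{result}{3.1. Lemma}
Let $\Theta$ be a long root of $\g_1$, let $n\ge1$, and let $\nu$ and
$\mu=\nu+n\Theta$ be dominant. Then the space of $\g_0$-homomorphisms
$(\otimes^n\g_1)\otimes\V_\nu\to\V_\mu$ has dimension one, and its elements
are symmetric in the $n$ factors $\g_1$.
\end{result}

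\begin{proof}
Put $U=\otimes^n\g_1$ and let $e$ be a root vector for $\Theta$. By the
triangle inequality, the weights of $U$ have length at most $n|\Theta|$, and
the weight space for $n\Theta$ is spanned by $e^{\otimes n}$.

Compose a homomorphism with the projection of $\V_\mu$ to its highest weight
line. By complete reducibility, this identifies the homomorphisms with the
$\n_-$-invariant linear forms of weight $-\mu$ on $U\otimes\V_\nu$. Such a
form is the same as an $\n_-$-homomorphism $\psi:\V_\nu\to U^*$ for which
$\psi(v)$ has weight $-n\Theta$. By 2.3, the value $\psi(v)$ determines
$\psi$, and it may be any vector of this weight which is killed by all
$y_i^{\nu_i+1}$. The last condition is automatic. Indeed, for $m=\nu_i+1$ we
have
\[
|n\Theta+m\alpha_i|^2-|n\Theta|^2=m\,|\alpha_i|^2(\mu_i+1)>0,
\]
so $-n\Theta-m\alpha_i$ is not a weight of $U^*$.

Hence the homomorphisms form a line, and each is determined by its value on
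$e^{\otimes n}\otimes v$. Permutations of the factors $\g_1$ fix this vector,
which proves the symmetry.
\end{proof}

\subsection*{3.2. A chain of modules}
Fix a long root $\Theta$ of $\g_1$, an integer $k\ge1$, and a weight $\Lambda$
such that $\Lambda$ and $\Lambda+k\Theta$ are dominant. The weights between
them are dominant too, and we put $\V_n=\V_{\Lambda+n\Theta}$ for
$0\le n\le k$. By the lemma, we can choose non-zero $\g_0$-homomorphisms
$\g_1\otimes\V_n\to\V_{n+1}$, which we write as products
$Z\otimes v\mapsto Zv$. We also put $Z\V_k=0$. The case of two factors in the
lemma gives $ZZ'v=Z'Zv$. Therefore
\[
\W=\V_0\oplus\V_1\oplus\dots\oplus\V_k
\]
is a $\p$-module. The map
\[
\pi_n:(\otimes^n\g_1)\otimes\V_0\to\V_n,\qquad
Z_1\otimes\dots\otimes Z_n\otimes v\mapsto Z_1\cdots Z_nv
\]
is onto. By the lemma, it is the projection to the unique irreducible
component with highest weight $\Lambda+n\Theta$.

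For the source and target bundles $V_0$ and $V_k$ to be defined, $\V_0$ has to
be a $G_0$-module and the component $\V_k$ has to be $G_0$-stable. We assume
this; the second condition is automatic if $G_0$ is connected.

\section{The Casimir computation}

All constants in the sequel are built from the numbers
\[
b_n=\tfrac12\bigl(|\Lambda+\delta|^2-|\Lambda+n\Theta+\delta|^2\bigr)
=-n(\Lambda+\delta,\Theta)-n^2A,
\qquad A=\tfrac12|\Theta|^2. \tag{3}
\]

\begin{result}{4.1. Lemma}
For $Z\in\g_1$ and $v\in\V_n$ we have
$\sum_a\eta_a[\xi_a,Z]\,v=(b_{n+1}-b_n)Zv$.
\end{result}

\begin{proof}
The Casimir element of $\g$ is $\Omega=C+2\sum_a\eta_a\xi_a$, where $C$ is the
Casimir element of $\g_0$ minus $\sum_a[\eta_a,\xi_a]$. The last sum is
central in $\g_0$. Taking root vectors as bases, we see that it is the element
of $\h$ dual to $2\rho_1$. So $C$ acts on $\V_\nu$ by
$|\nu+\delta|^2-|\delta|^2$. Since $\g_1$ is abelian, $[Z,\Omega]=0$ says that
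\[
2\sum_a\eta_a[\xi_a,Z]=ZC-CZ. \tag{4}
\]
Both sides lie in the enveloping algebra of $\p$, and we apply them to
$v\in\W$.
\end{proof}

\begin{result}{4.2. Proposition}
For a section $t$ of $V_0$, put $F_n=\pi_n\circ(\nabla^\omega)^nt$ and
$F_{-1}=0$. Then, for $Z\in\g_1$ and $0\le n\le k$,
\[
L_ZF_n=b_n\,ZF_{n-1}. \tag{5}
\]
\end{result}

\begin{proof}
For $n=0$ both sides vanish. By definition,
$F_{n+1}=\sum_a\eta_aL_{\xi_a}F_n$, and by equivariance, $L_YF_n=-YF_n$ for
$Y\in\g_0$. Using (1), the induction hypothesis, $\eta_aZ=Z\eta_a$ and
Lemma 4.1, we get
\begin{align*}
L_ZF_{n+1}&=\sum_a\eta_aL_{\xi_a}L_ZF_n+\sum_a\eta_a[\xi_a,Z]F_n\\
&=b_nZF_n+(b_{n+1}-b_n)ZF_n=b_{n+1}ZF_n.\qedhere
\end{align*}
\end{proof}

\subsection*{4.3. Conformal weights}
This paragraph translates (3) into the notation of \cite{CSS3}. As in that
paper, whenever this notation is used we suppose that $\g_1^\C$ is
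irreducible, so that $E$ spans the centre of $\g_0$. Put $w=\Lambda(E)$. Let
$\lambda$, $\theta$ and $\alpha$ be the restrictions of $\Lambda$, $\Theta$
and the highest weight of $\g_1$ to the semisimple part of $\g_0$. Then
$A=\frac12(|\alpha|^2+1)$, which is the constant $A_1$ of \cite{CSS3}.

By (3), we have $b_n=n(b_1-(n-1)A)$ and $b_1=K-(\theta,\lambda+\rho)-w$, where
$K=\rho_1(E)-A$ depends only on $\g$ and its grading. If $\V_0$ is trivial and
$\theta=\alpha$, Lemma 4.1 gives $b_1=0$. Hence $K=(\alpha,\rho)$ and
\[
b_n=n(\tilde c_{n-1}-w),\qquad
\tilde c_j=(\alpha,\rho)-(\theta,\lambda+\rho)-jA. \tag{6}
\]

\section{Standard operators}

\begin{result}{5.1. Theorem}
In the setting of 3.2, the operator
$D(\lambda,\theta,k)=\pi_k\circ(\nabla^\omega)^k$ maps sections of $V_0$ to
sections of $V_k$ if and only if $b_k=0$, that is,
\[
k=-2(\Lambda+\delta,\Theta)/|\Theta|^2. \tag{7}
\]
It is then an invariant operator of order $k$ with symbol $\pi_k$. For given
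$\lambda$, $\theta$ and $k$, this happens for exactly one conformal weight,
\[
w=(\alpha-\theta,\rho)-(\theta,\lambda)-\tfrac{k-1}2(|\alpha|^2+1). \tag{8}
\]
\end{result}

\begin{proof}
The function $F_k$ is $G_0$-equivariant. If $b_k=0$, then it is a section by
(5). The operator is invariant because it is built from $\omega$ alone.

If the derivatives of $t$ of order less than $n$ vanish at the point of $M$
under $u$, then $(\nabla^\omega)^nt(u)$ is its $n$th derivative there, an
arbitrary element of $S^n\g_1\otimes\V_0$. As $\pi_n$ is symmetric and onto,
$F_n(u)$ takes all values in $\V_n$. For $n=k$ this gives the order and the
symbol. For $n=k-1$ it shows that $ZF_{k-1}$ does not always vanish, so
$b_k=0$ is necessary. Finally, (7) and (8) come from (3) and (6).
\end{proof}

A standard operator is a non-zero $G$-invariant differential operator on $G/P$
between bundles induced by $\V_\Lambda$ and $\V_{\Lambda'}$, where
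$\Lambda'\ne\Lambda$ is obtained from $\Lambda$ by the affine reflection in a
root $\Theta$. We may suppose $\Theta(E)\ge0$. All we need is that
$\Lambda'-\Lambda$ is a multiple of $\Theta$.

\begin{result}{5.2. Theorem}
Let $D$ be a non-zero $G$-invariant linear differential operator on $G/P$
between the bundles induced by $\V_\Lambda$ and $\V_{\Lambda+k\Theta}$, where
$\Theta$ is a root with $\Theta(E)\ge0$ and $k\ne0$ is a number. Then $\Theta$
is a root of $\g_1$ and $k$ is a positive integer. If $\Theta$ is long, then
(7) holds and $D$ is a constant multiple of $D(\lambda,\theta,k)$.

In particular, each standard operator belonging to a long root has the curved
analogue $D(\lambda,\theta,k)$ on all AHS manifolds of the given type.
\end{result}

\begin{proof}
On $\G=G$, the tensors $(\nabla^\omega)^rt(1)$ are the derivatives at $0$ of
the function $X\mapsto t(\exp X)$ on $\g_{-1}$, which represents $t$ in a
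chart. Hence there are unique linear maps
$\Phi_r:S^r\g_1\otimes\V_\Lambda\to\V_{\Lambda+k\Theta}$ such that
$Dt=\sum_r\Phi_r\circ(\nabla^\omega)^rt$ at $1\in G$. Since $D$ commutes with
left translations, this formula holds everywhere and the $\Phi_r$ are
$G_0$-homomorphisms.

Schur's lemma gives $\Phi_0=0$, and the action of $E$ gives $\Phi_r=0$ unless
$r=k\Theta(E)$. As $D\ne0$, we conclude that $\Theta(E)=1$ and that $k$ is a
positive integer. If $\Theta$ is long, $\Phi_k$ is a non-zero multiple of
$\pi_k$ by Lemma 3.1, and (7) follows from Theorem 5.1.
\end{proof}

\subsection*{5.3. Remark}
The sign in (7) differs from the one printed in \cite[6.5]{CSS3}. We label
bundles by the highest weights of the inducing modules. The appropriate
positive system, whose half sum is $\delta$, then contains the roots of
$\g_{-1}$. So the positive root of the reflection is $-\Theta$.

\section{Explicit formulae}

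\subsection*{6.1. Notation}
Choose $\sigma$ as in 2.2. The symmetric algebra $S\g_1$ acts on $\W$. For a
function $f$ on $\G_0$ with values in $S\g_1$ or in $\W$, put
$\nabla f=\sum_a\eta_a\nabla^\gamma_{\xi_a}f$. Since the products commute,
$\nabla$ obeys the Leibniz rule. We write $\Gamma$ also for
$\sum_a\eta_a\Gamma(\xi_a)$, which has values in $S^2\g_1$. Thus a product such
as $\Gamma(\nabla\Gamma)\nabla^2t$ means
$\pi_7[\Gamma\otimes\nabla^\gamma\Gamma\otimes(\nabla^\gamma)^2t]$. Functions
on $\G_0$ are pulled back to $\G$ by $p$ without mention.

\begin{result}{6.2. Theorem}
In the setting of 3.2, with any conformal weight, put $f_{-1}=0$, $f_0=t$ and
\[
f_{n+1}=\nabla f_n+b_n\,\Gamma f_{n-1}. \tag{9}
\]
Then, for $0\le n\le k$,
\[
\pi_n\circ(\nabla^\omega)^nt=\sum_{j=0}^nq_{n,j}\,\tau^jf_{n-j},
\qquad q_{n,j}=\frac{b_nb_{n-1}\cdots b_{n-j+1}}{j!}. \tag{10}
\]
If (7) holds, then $D(\lambda,\theta,k)t=f_k$, and with $\tilde\Gamma=A\Gamma$
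the recursion becomes
\[
f_{n+1}=\nabla f_n+n(k-n)\,\tilde\Gamma f_{n-1}. \tag{11}
\]
Thus the formula for $D(\lambda,\theta,k)$ in terms of $\nabla$ and
$\tilde\Gamma$ depends only on $k$.
\end{result}

\begin{proof}
Apply (2) to $f=F_n$ and $X=\xi_a$, multiply by $\eta_a$ and sum over $a$. By
(5), the result is the recursion (9) for the functions $F_n\circ\sigma$. So
$F_n\circ\sigma=f_n$.

Iterating (5), we get $L_Z^jF_n=j!\,q_{n,j}Z^jF_{n-j}$ for $j\le n$, and
$L_Z^{n+1}F_n=0$. Hence, for $u_0\in\G_0$, the function
$x\mapsto F_n(\sigma(u_0)\exp xZ)$ is a polynomial, and its Taylor formula at
$x=1$ is (10). If $b_k=0$, the terms of $F_k$ with $j\ge1$ vanish, and (3)
gives $b_n=An(k-n)$.
\end{proof}

\subsection*{6.3. The expansion coefficients}
It remains to write this answer in the form given in \cite{CSS3}. For a
finitely supported sequence $s=(s_0,s_1,\dots)$ of non-negative integers, put
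$|s|=\sum s_i$ and $\|s\|=\sum(i+2)s_i$. For $\|s\|\le n$, put
\[
M^n_s=\Gamma^{s_0}(\nabla\Gamma)^{s_1}(\nabla^2\Gamma)^{s_2}\cdots
\nabla^{n-\|s\|}t.
\]
Let $\varepsilon_0=(1,0,\dots)$, $\varepsilon_1=(-1,1,0,\dots)$,
$\varepsilon_2=(0,-1,1,0,\dots)$, and so on. The constants of
\cite[7.7]{CSS3} are defined by $B^0_0=1$ and, for $(l,s)\ne(0,0)$, by
\[
B^l_s=b_{l+|s|-1}\sum_{m=0}^{l-1}B^m_{s-\varepsilon_0}
+\sum_{i\ge1}(s_{i-1}+1)\sum_{m=0}^{l-1}B^m_{s-\varepsilon_i}. \tag{12}
\]
Here and below, coefficients with a negative index or entry are zero.

\begin{result}{6.4. Theorem}
For every conformal weight $w$ we have
\[
\pi_k\circ(\nabla^\omega)^kt=\sum_{j+\|s\|\le k}a^{k,j}_s\,\tau^jM^{k-j}_s,
\qquad
a^{k,j}_s=\binom kj\Bigl[\prod_{i=k-j}^{k-1}(\tilde c_i-w)\Bigr]
\sum_{l=0}^{k-j-|s|}B^l_s .
\]
\end{result}

\begin{proof}
By (9) and the Leibniz rule, $f_n=\sum_{\|s\|\le n}a^n_sM^n_s$, where
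$a^0_0=1$, the other $a^0_s$ vanish, and
\[
a^{n+1}_s-a^n_s=b_na^{n-1}_{s-\varepsilon_0}
+\sum_{i\ge1}(s_{i-1}+1)a^n_{s-\varepsilon_i}.
\]
The sums $\sum_{l=0}^{n-|s|}B^l_s$ have the same initial values, and for them
this recursion is just (12) with $l=n+1-|s|$. So they equal $a^n_s$. Insert
this into (10), and note that
$q_{k,j}=\binom kj\prod_{i=k-j}^{k-1}(\tilde c_i-w)$ by (6).
\end{proof}

\subsection*{6.5. Example}
For $k=5$ the factors $n(k-n)$ are $4,6,6,4$. With primes denoting $\nabla$,
the recursion (11) gives $f_1=t'$ and
\begin{align*}
f_2&=t''+4\tilde\Gamma t,\\
f_3&=t'''+10\tilde\Gamma t'+4\tilde\Gamma't,\\
f_4&=t^{(4)}+16\tilde\Gamma t''+14\tilde\Gamma't'
     +(4\tilde\Gamma''+24\tilde\Gamma^2)t,\\
f_5&=t^{(5)}+20\tilde\Gamma t'''+30\tilde\Gamma't''
     +(18\tilde\Gamma''+64\tilde\Gamma^2)t'
     +(4\tilde\Gamma'''+64\tilde\Gamma\tilde\Gamma')t.
\end{align*}
The last line is the fifth order operator listed in \cite[7.11]{CSS3}.

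\subsection*{6.6. Remarks}
The following observations are not needed for the theorems. The first two
recover intermediate statements of \cite{CSS3} which we have bypassed.

\smallskip\noindent(a) \emph{The algorithm.}
According to \cite[7.4]{CSS3}, one passes from $F_n$ to $F_{n+1}$ by replacing
each term $\tau^jf$ by
\[
(b_{n+1}-b_n+jA)\,\tau^{j+1}f+\tau^j\nabla f+j\tau^{j-1}\Gamma f .
\]
To verify this, apply the rule to (10). By (9), the last two summands
contribute $q_{n,j}\tau^jf_{n+1-j}$ in degree $j$ in $\tau$. The first supplies
the rest, because for $j\ge1$ formula (3) gives
\[
q_{n+1,j}-q_{n,j}=q_{n,j-1}\frac{b_{n+1}-b_{n+1-j}}j
=q_{n,j-1}\bigl(b_{n+1}-b_n+(j-1)A\bigr).
\]

\smallskip\noindent(b) \emph{Jet modules.}
On the semi-holonomic jet module
$\bar J^k\V_0=\bigoplus_{n\le k}(\otimes^n\g_1)\otimes\V_0$, an element
$Z\in\g_1$ raises the degree by one. It sends
$Z_1\otimes\dots\otimes Z_{k-1}\otimes v$ to
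\[
\sum_{i=0}^{k-1}\sum_aZ_1\otimes\dots\otimes Z_i\otimes\eta_a\otimes
[Z,\xi_a](Z_{i+1}\otimes\dots\otimes Z_{k-1}\otimes v).
\]
By Lemma 4.1, the image of this sum under $\pi_k$ telescopes to
$-b_kZZ_1\cdots Z_{k-1}v$. So $\pi_k$ defines a $P$-homomorphism
$\bar J^k\V_0\to\V_k$ exactly for the weight (8), as in \cite[5.3]{CSS3}.

\smallskip\noindent(c) \emph{Other parabolic geometries.}
The argument also works in the setting of \cite{CDS}. Let
$\g=\g_-\oplus\g_0\oplus\p_+$ be a grading of any depth, with $\p_+$ generated
by $\g_1$. Keep $\xi_a$ and $\eta_a$ as bases of $\g_{-1}$ and $\g_1$, let
$[\p_+,\p_+]$ act by zero on $\W$, and let $\rho_1$ be half the sum of the
roots of $\p_+$. For $Z\in\g_1$, the new terms in $[Z,\Omega]$ lie in
$\mathcal U(\g)\g_-$. This space meets $\mathcal U(\p)$ trivially, so (4) and
(5) still hold. For iterated brackets of elements of $\g_1$, both sides of (5)
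vanish because the products commute. So (5) holds for all $Z\in\p_+$. If
$b_k=0$, the operator is therefore invariant, and (2) again yields (11).

\end{document}
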